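\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\X}{{\cal X}}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}^{E,\Gamma}}
\newcommand{\N}{{\cal N}}
\newcommand{\Orb}{{\cal O}}
\newcommand{\V}{{\cal V}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qbar}{\bar q}
\newcommand{\psibar}{\bar\psi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\head}[1]{\par\vspace{.2in}\noindent{\bf #1}\ }
\newcommand{\pf}{\par\vspace{.1in}{\bf Proof.}\ }
\newcommand{\done}{\hfill$\Box$\par\vspace{.1in}}

\begin{document}

\title{\bf Stability Theorems for Most Probable Flows\\
without a Nondegeneracy Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small\noindent
Ellis, Haven and Turkington showed that nondegenerate microcanonical
equilibria of two-dimensional or quasi-geostrophic flow in a channel
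are nonlinearly stable. Here the nondegeneracy hypothesis is removed.
For every equilibrium, perturbed flows are shown to remain, with a
H\"older estimate, near a connected family of equilibria having the
same ideal invariants. This family is then determined in three
settings. Over a flat bottom, and in particular for the Euler
equations, it consists of the translates of one flow, so that every
most probable flow is orbitally stable. For a zonal flow over any
analytic zonal topography it is a single point. For a generic
topography it is a single point and the estimate is linear, for all
admissible energies and circulations at once. The proofs combine a
reduction to a real analytic set with a count of nodal domains. An
explicit degenerate equilibrium is shown to have the optimal stability
exponent $4/5$.
\end{abstract}

%==========================================================================
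\section{Introduction}

\noindent
Statistical equilibrium theory describes the long-lived jets and
vortices of two-dimensional turbulence as maximizers of an entropy. In
the model of Ellis, Haven and Turkington \cite{EHT}, the entropy comes
from a prior distribution on the small-scale potential vorticity, and
it is maximized at fixed energy and circulation. The resulting
microcanonical equilibria often violate Arnold's stability conditions
\cite{Arnold}. Theorem 7 of \cite{EHT} asserts that such a state
$\qbar$ nevertheless obeys the $L^2$ estimate
$\|q(t)-\qbar\|\le c\|q(0)-\qbar\|$, provided that it is nondegenerate,
that is, that the constrained second variation is strictly definite.

This proviso excludes many flows. Over a flat or zonal bottom it fails
for every equilibrium that is not a shear flow, and so for every
coherent vortex, because the state can be translated along the channel.
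It also fails at continuous phase transitions, which are common in
these models \cite{CB}. Moreover, one can seldom check it without first
computing the equilibrium.

Later work has clarified where the difficulty lies. An entropy
maximizer extremizes the energy among its own rearrangements; see
Bouchet \cite{Bouchet} and Chavanis \cite{Chavanis} for the relations
between these variational problems. Burton \cite{Burton} proved that
{\em isolated} extremizers are stable, and his compactness method also
gives the stability of sets of extremizers. It supplies no rate, and
it leaves isolation to be verified. The criteria of Wolansky and Ghil
\cite{WG} and Lin \cite{Lin} rest on spectral hypotheses. For Euler
flow in a channel, Wang \cite{Wang} proved orbital stability whenever
$0\le dq/d\psi\le\Lambda_1$, where $\Lambda_1$ is a constrained first
eigenvalue of the Laplacian; each flow in that class is a shear flow
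plus an eigenfunction. Cao, Wang and Wang \cite{CWW} recently proved,
without a nondegeneracy hypothesis, that energy-maximizing vortex
patches in a smooth convex domain are finite in number and hence
stable. H\"older estimates at degenerate states are known for explicit
Laplacian eigenstates, through the work of Elgindi \cite{Elgindi} and
Wang, Wang and Zhu \cite{WWZ}, which builds on \cite{WS}. The
optimality of the fractional exponents is left open in \cite{WWZ}.

In this paper we treat all the equilibria of the general theory in
\cite{EHT}, with no condition on the second variation and no bound on
$dq/d\psi$. To each $\qbar$ we attach the connected family $\Orb$ of
equilibria that share all its ideal invariants, and we prove that
$\dist(q(t),\Orb)\le c\|q(0)-\qbar\|^\theta$ for some $\theta>0$. The
larger part of our work is to identify $\Orb$. Over a flat bottom it is
exactly the set of translates of $\qbar$, whatever the prior
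distribution, deformation radius, aspect ratio, energy and circulation.
For a zonal flow over an analytic zonal topography it is $\{\qbar\}$.
For a generic topography, the linear estimate of \cite{EHT} holds at
every equilibrium, including those at phase transitions. An example
shows that in general one can neither omit the translations nor take
$\theta=1$.

Several of our tools are borrowed. The use of the \L ojasiewicz
inequality after a finite-dimensional reduction goes back to Simon
\cite{Simon}; see \cite{CES} for its application to deficit estimates.
The comparison of a solution with a nearby rearrangement of $\qbar$ is
from \cite{Burton}. Analytic reduction is combined with a nodal
argument in \cite{CWW}, where the domain is convex and a Pohozaev
identity is used. Our isolation proof has a different basis. A compact
analytic set that is infinite contains a closed curve, and on such a
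curve of equimeasurable equilibria we find two states whose difference
has too many nodal domains.

Section 2 recalls the model and establishes the basic properties of its
equilibria. Section 3 contains the reduction and an estimate for the
energy deficit. In Section 4 we identify $\Orb$, and in Section 5 we
deduce the main result, Theorem 6. The example occupies Section 6.

%==========================================================================
\section{Formulation of the model}

\noindent
{\bf 2.1 Dynamics and invariants.} The flow domain is the channel
$\X=(\R/\ell_1\mathbb{Z})\times(-\ell_2/2,\ell_2/2)$, with coordinates
$(x,y)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product
and norm of $L^2(\X)$, measure distances in that norm, and put
$Y=C(\overline\X)$. The sign $\lesssim$ denotes an inequality up to a
constant factor. For $0<r\le\infty$, let $G$ be the inverse of
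$-\Delta+r^{-2}$ with zero values on the two walls. Given a topography
$b\in Y$, the potential vorticity evolves by
\begin{equation}\label{qg}
q_t+q_x\psi_y-q_y\psi_x=0,\qquad \psi=G(q-b).
\end{equation}
The Euler equations are the case $r=\infty$, $b=0$. The energy and
circulation are
\[
H(q)=\tfrac12\,(q-b,G(q-b)),\qquad C(q)=\int_\X(q-b).
\]
A function is {\em zonal} if it does not depend on $x$. When $b$ is
zonal the impulse $M(q)=\int_\X y\,(q-b)$ is also conserved; for other
$b$ we set $M\equiv0$.

Our stability theorem uses only the following properties of a solution:
$t\mapsto q(t)$ is continuous in $L^2$, $H$ and $M$ are constant, and
$q(t)$ is a rearrangement of $q(0)$, meaning that the two have the same
distribution. Classical and Yudovich solutions have these properties,
and we include them in the word {\em solution}.

\head{2.2 Microcanonical equilibria.} The prior distribution $\rho$ is
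a probability measure on $\R$, other than a point mass. As in
\cite{EHT}, we assume that $\int e^{\delta s^2/2}\rho(ds)<\infty$ for
some $\delta>0$. Put
\[
f(\eta)=\log\int e^{\eta s}\rho(ds),\qquad
i(s)=\sup_\eta\,[\eta s-f(\eta)],\qquad I(q)=\int_\X i(q).
\]
Then $f$ is real analytic, $f''>0$, and $f'$ maps $\R$ onto the
interior $J$ of the convex hull of the support of $\rho$. The function
$i$ is nonnegative, lower semicontinuous, infinite outside
$\overline J$, and strictly convex where finite. It satisfies
$i'=(f')^{-1}$ on $J$ and $i(s)\ge\delta s^2/2-\mbox{const}$.

The admissible set $\A$ is the interior of
$\{(H(q),C(q)):I(q)<\infty\}$. We fix $(E,\Gamma)\in\A$ and define
\[
\E=\arg\min\,\{I(q):\ q\in L^2(\X),\ H(q)=E,\ C(q)=\Gamma\}.
\]
Since $H$ is weakly continuous, this set is nonempty and weakly
compact. Let $I_0$ be the minimum value, let $m$ be the constant with
$C(m)=\Gamma$, and let $E_0=H(m)$. Admissibility implies that $m\in J$
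and $E>0$. In particular, the streamfunction of an equilibrium is not
constant. Below, $\lambda$ is the negative of the inverse temperature.

\head{Theorem 1.} Each $q\in\E$ satisfies
\begin{equation}\label{mf}
q=f'(u),\qquad u=\lambda\psi-\gamma,
\end{equation}
for a unique pair of multipliers $(\lambda,\gamma)$.

\noindent (a) If $E\le E_0$, there is only one equilibrium, and
$\lambda\le0$.

\noindent (b) If $E>E_0$, then $\lambda>0$, the triples
$(q,\lambda,\gamma)$ form a compact subset of $Y\times\R^2$, and
\begin{equation}\label{max}
C(p)=\Gamma,\quad I(p)\le I_0\quad\Longrightarrow\quad H(p)\le E .
\end{equation}

\pf The multipliers are unique because $\psi$ is not constant. Note
that for bounded $u$ the only minimizer of $I(p)-(u,p)$ is $f'(u)$.
Also, $m$ is the only minimizer of $I$ on $\{C=\Gamma\}$, and there $I$
decreases strictly along segments toward $m$.

(a) If $E=E_0$, then $q=m$ and $\lambda=0$. If $E<E_0$, moving toward
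$m$ shows that $\E$ is the set of minimizers of $I$ on the convex set
$\{H\le E,\,C=\Gamma\}$, so it is one point $q$. The minimum value of
this problem is convex in the constraint values, finite near
$(E,\Gamma)$, and nonincreasing in $E$. It therefore has a subgradient
$(\lambda,-\gamma)$ with $\lambda\le0$. Thus $q$ minimizes
$I-\lambda H+\gamma C$. Since $I$ is convex we may linearize $H$ at
$q$, and (\ref{mf}) follows.

(b) If $p$ violated (\ref{max}), some point of the segment from $p$ to
$m$ would have $H=E$ and $I<I_0$, which is impossible.

We next show that the set $\Sigma=\{q\in\partial J\}$ is null. If it
had full measure, convexity of $i$ would give $I(p)\le I(q)$ for all
$p$ with $C(p)=\Gamma$ and $I(p)<\infty$. Then (\ref{max}) would
contradict the openness of $\A$. We can therefore choose a bounded
$z\ne0$, orthogonal to $1$, $\psi$ and $i'(q)$, and carried by a set on
which $q$ stays in a compact part of $J$. For
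$p=q+\tau^2(m-q)+K\tau z$ we have
\[
H(p)=E+\tau^2\left[(\psi,m-q)+\tfrac12K^2(z,Gz)\right]+O(\tau^3),
\]
which exceeds $E$ for large fixed $K$ and small $\tau$. The complement
of $\Sigma$ contributes at most $O(\tau^2)$ to $I(p)-I(q)$. On
$\Sigma$, $\tau^{-2}[i(p)-i(q)]\to-\infty$ uniformly, because $i'$ is
infinite at the ends of $J$. So (\ref{max}) forces $|\Sigma|=0$.

By (\ref{max}) and the convexity of $H$, $q$ minimizes $I(p)$ under the
linear constraints $(1,p-q)=(\psi,p-q)=0$. The functions $1$ and $\psi$
are independent on some set where $q$ stays in a compact part of $J$.
Hence the convex value function of this problem is finite near the
given constraint values, and a subgradient yields (\ref{mf}). If
$\lambda\le0$, then $q$ would minimize the convex functional
$I-\lambda H+\gamma C$, which is smaller at $m$. So $\lambda>0$.

Finally, let $q_n\rightharpoonup q$ in $\E$. Then $\psi_n\to\psi$
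uniformly, and the nonnegative functions $i(q_n)-i(q)-u\,(q_n-q)$ tend
to zero in $L^1$. Along a subsequence $q_n\to q$ a.e., and hence
$\lambda_n\psi_n-\gamma_n\to u$ a.e. Evaluating at two points where
$\psi$ takes different values gives
$(\lambda_n,\gamma_n)\to(\lambda,\gamma)$, and then $q_n\to q$
uniformly. \done

\head{2.3 Degeneracy.} By (\ref{mf}), $I$ is smooth in a
$Y$-neighborhood of any equilibrium $q$. The second-order condition for
a constrained minimum, extended to $L^2$ by density, is
\begin{equation}\label{second}
\int_\X\frac{z^2}{f''(u)}-\lambda\,(z,Gz)\ \ge\ 0
\qquad\mbox{whenever }(z,1)=(z,\psi)=0 .
\end{equation}
In \cite{EHT}, $q$ is called {\em nondegenerate} if the left side is at
least $\mu\|z\|^2$ for these $z$, with $\mu>0$. We shall need only
those null directions that preserve every generalized enstrophy to
first order. Let $\N(q)$ be the space of all $z\in Y$ such that
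\[
\frac{z}{f''(u)}-\lambda Gz\in\mbox{span}\{1,\psi\},\qquad
\int_\X z\,P(q)=0\ \mbox{ for all continuous }P .
\]
If $\lambda\neq0$, each such $z$ is orthogonal to $1$ and $\psi$ and
gives equality in (\ref{second}). In that case nondegeneracy implies
$\N(q)=\{0\}$.

%==========================================================================
\section{Equimeasurable equilibria}

\noindent
We now fix $\qbar\in\E$ and introduce the equilibria that no ideal
invariant distinguishes from it:
\[
\Z=\{q\in\E:\ q\mbox{ is a rearrangement of }\qbar,\ M(q)=M(\qbar)\}.
\]
We let $\Orb$ be the connected component of $\qbar$ in $\Z$. If
$E\le E_0$, both sets equal $\{\qbar\}$. Throughout Sections 3 and 4 we
therefore assume that $E>E_0$.

\head{3.1 Reduction to an analytic set.} By Theorem 1 there is $K$ such
that $|u|<K$ and $0<\lambda<K$ on $\Z$. Let $\kappa$ be the maximum of
$f''$ on $[-K,K]$. Let $\Pi$ be the orthogonal projection onto finitely
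many eigenfunctions of $G$, chosen so that $G'=(1-\Pi)G$ has norm at
most $1/(2K\kappa)$ on $L^2$. For $a=(\xi,\lambda,\gamma)$, with $\xi$
in the range of $\Pi$ and $0<\lambda<K$, consider the equation
\begin{equation}\label{reduced}
u=\lambda\,[\,\xi+G'(f'(u)-b)\,]-\gamma,\qquad u\in Y,\quad |u|<K .
\end{equation}
The right side contracts $L^2$ distances by the factor $1/2$, so there
is at most one solution. For the same reason the linearization
$1-\lambda G'f''(u)$ is injective. It is a compact perturbation of the
identity, and so it is invertible on $Y$. By the analytic implicit
function theorem, (\ref{reduced}) is solvable on an open set of
parameters, and there $q_a=f'(u)$ is an analytic function of $a$ with
values in $Y$. Define
\[
\Phi(a)=\Big(\xi-\Pi G(q_a-b),\ \ H(q_a)-E,\ \ M(q_a)-M(\qbar),\ \
\int_\X(e^{\tau q_a}-e^{\tau\qbar})\Big),
\]
where the last entry is regarded as a function of $\tau$ in $L^2(0,1)$.
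That entry vanishes exactly when $q_a$ is a rearrangement of $\qbar$,
and a rearrangement with energy $E$ is an equilibrium. Hence
$q\mapsto(\Pi\psi,\lambda,\gamma)$ is a homeomorphism from $\Z$ onto
the zero set of the real analytic function $\|\Phi\|^2$, and that zero
set is compact.

We use two classical facts about a real analytic function $\Theta$, on
an open subset of $\R^n$, whose zero set $Z$ is compact and nonempty.

\vspace{.1in}\noindent
(A1) There is $N\ge2$ such that $\dist(a,Z)^N\lesssim|\Theta(a)|$ near
$Z$ \cite{Loj1}.

\noindent
(A2) $Z$ is homeomorphic to a finite simplicial complex \cite{Loj2}, in
which the link of each vertex has even Euler characteristic
\cite{Sullivan}.
\vspace{.1in}

\noindent
By (A2), $Z$ has finitely many components. Moreover, if $Z$ is infinite
it contains a simple closed curve, which we call a {\em loop}. Indeed,
the complex either contains a triangle or is a graph, with at least one
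edge, whose vertices all have even degree. These conclusions apply to
$\Z$, to its subsets cut out by further analytic equations, and to open
and closed parts of such subsets.

\head{3.2 The energy deficit.} By (\ref{max}), no rearrangement of
$\qbar$ has energy greater than $E$. The next theorem bounds the
distance to $\Z$ by the loss of energy.

\head{Theorem 2.} There is $N\ge2$ such that every rearrangement $p$ of
$\qbar$ sufficiently close to $\Z$ satisfies
\begin{equation}\label{deficit}
\dist(p,\Z)^N\ \lesssim\ E-H(p)+[M(p)-M(\qbar)]^2 .
\end{equation}
If $\N(\qbar)=\{0\}$, then $\qbar$ is isolated in $\Z$, and
(\ref{deficit}) holds with $N=2$ for $p$ near $\qbar$.

\pf Let $\eta$ denote the right side of (\ref{deficit}). By compactness
it suffices to consider $p$ near one point $q_*\in\Z$. Then
$\psi_p=G(p-b)$ is uniformly close to $\psi_*$. We compare $p$ with
$\hat p=f'(\lambda\psi_p-\gamma)$, much as in one step of the iteration
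in \cite{TW}. At the data of $q_*$, the Jacobian of
$(C(\hat p),I(\hat p))$ with respect to $(\lambda,\gamma)$ is
\[
\lambda_*\left[\int f''(u_*)\int f''(u_*)\psi_*^2-
\Big(\int f''(u_*)\psi_*\Big)^2\right]>0 .
\]
So we can choose $(\lambda,\gamma)$ near $(\lambda_*,\gamma_*)$ with
$C(\hat p)=\Gamma$ and $I(\hat p)=I_0$. Both $p$ and $\hat p$ take
values in $f'([-K,K])$, where $i''\ge1/\kappa$. Therefore
\[
0=I(p)-I(\hat p)\ \ge\ \lambda\,(\psi_p,p-\hat p)
+\frac1{2\kappa}\|p-\hat p\|^2 .
\]
By the convexity of $H$ and (\ref{max}),
$(\psi_p,\hat p-p)\le H(\hat p)-H(p)\le\eta$. Hence
$\|p-\hat p\|^2\le2K\kappa\eta$.

The parameter $a=(\Pi\psi_p,\lambda,\gamma)$ is close to that of $q_*$.
The corresponding solution of (\ref{reduced}) differs from
$\lambda\psi_p-\gamma$ by $\lambda G'(q_a-p)$. It follows that
$\|q_a-\hat p\|\le\frac12\|q_a-p\|$, and so
\[
\|q_a-p\|\le2\|\hat p-p\|\lesssim\eta^{1/2}.
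\]
The entries of $\Phi$ are $L^2$-Lipschitz on uniformly bounded sets of
functions. With $p$ in place of $q_a$ they would be $0$, $H(p)-E$,
$M(p)-M(\qbar)$ and $0$. Thus $\|\Phi(a)\|^2\lesssim\eta$. Since
$a\mapsto q_a$ is locally Lipschitz, (A1) gives (\ref{deficit}).

For the last assertion it is enough to show that $D\Phi$ is injective
at the parameter $\bar a$ of $\qbar$, since then
$|a-\bar a|\lesssim\|\Phi(a)\|$ nearby. Let
$(\dot\xi,\dot\lambda,\dot\gamma)$ lie in the kernel, and let $z$ be
the corresponding variation of $q_a$. Then $\dot\xi=\Pi Gz$, so
(\ref{reduced}) gives
$z/f''(\bar u)-\bar\lambda Gz=\dot\lambda\psibar-\dot\gamma$. Also
$\int ze^{\tau\qbar}=0$ for $0<\tau<1$. Hence $z$ is orthogonal to all
polynomials in $\qbar$, and so to all continuous functions of $\qbar$.
Thus $z\in\N(\qbar)=\{0\}$, and then $\dot\xi$, $\dot\lambda$ and
$\dot\gamma$ vanish. \done

%==========================================================================
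\section{Isolation of equilibria}

\noindent
We now determine $\Orb$. Subsections 4.1--4.3 concern zonal
topographies, for which we show that certain loops cannot exist.
Subsection 4.4, on generic topographies, is independent of them.

\head{4.1 Symmetry, critical levels and nodal domains.} Let $b=b(y)$ be
real analytic on $[-\ell_2/2,\ell_2/2]$. We represent each member of
$\Z$ by $u=i'(q)$. These functions are nonconstant, they all have the
same distribution, and they solve
\begin{equation}\label{pde}
-\Delta u+r^{-2}(u+\gamma)=\lambda\,(f'(u)-b),\qquad
u=-\gamma\ \mbox{ on the walls}.
\end{equation}
The multipliers may vary from one member to another. Each $u$ is
analytic on $\overline\X$ \cite{Morrey}, and by Schauder estimates
convergence in $\Z$ implies convergence of all derivatives. Let $s_-$
and $s_+$ be the common minimum and maximum values.

The substitution $u(x,y)\mapsto-u(x+\ell_1/2,y)$ leads to a problem of
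the same kind, with $\rho$ reflected and the signs of $b$ and $\Gamma$
reversed. We refer to it as {\em exchanging signs}.

Put $k=2\pi/\ell_1$. Let $\Z_0$ consist of the zonal members of $\Z$,
and $\Z_+$ of the members with $(q,\sin kx)=0<(q,\cos kx)$. Let
$\D=(0,\ell_1/2)\times(-\ell_2/2,\ell_2/2)$. We call the open vertical
edges of $\D$ its {\em sides}, and we write
\[
L(y)=u(0,y),\qquad R(y)=u(\ell_1/2,y).
\]
The first lemma is an application of polarization \cite{BS}.

\head{Lemma 1.} Every nonzonal member of $\Z$ has a translate in
$\Z_+$. Each $u\in\Z_+$ is even in $x$ and has $u_x<0$ in $\D$.
Moreover, $u_{xx}<0$ on the left side, $u_{xx}>0$ on the right side,
and $u_y$ is not constant on either wall.

\pf Translate so that $(q,\sin kx)=0\le(q,\cos kx)$. For
$0\le x_0\le\ell_1/2$, let $q_o$ be the odd part of $q$ under
reflection in $x=x_0$, and let $\D'=\D+(x_0,0)$. Replacing $q_o$ by the
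odd function equal to $|q_o|$ on $\D'$ rearranges $q$. On odd functions
$G$ acts through the Dirichlet Green function of $\D'$, which is
strictly positive. So the replacement increases $H$ unless $q_o$ has
one sign on $\D'$, and by (\ref{max}) the latter must hold. Since
\[
2\int_{\D'}q_o\sin k(x-x_0)=-\sin kx_0\ (q,\cos kx),
\]
we have $q_o\le0$ on $\D'$, and $q_o\equiv0$ when the right side
vanishes. Thus $q$ is even and nonincreasing in $x$ on $\D$, and it is
zonal if $(q,\cos kx)=0$. Finally, $u_x\le0$ solves the linearization
of (\ref{pde}) in $\D$ and vanishes on $\partial\D$. The strong maximum
principle and Hopf's lemma give the remaining assertions. \done

Let $T$ consist of the wall value and the critical values of the
particular function $\bar u=i'(\qbar)$. This set is finite, because an
analytic function has finitely many critical values on a compact set
\cite{SS}. By the coarea formula, the common distribution of the
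members of $\Z$ has a continuous density on $\R\setminus T$. We let
$\partial_\nu$ denote the inward normal derivative.

\head{Lemma 2.} Let $u\in\Z$ and $s\notin T$. Every critical point of
$u$ in $\overline\X$ at the level $s$ is an interior point with
definite Hessian. Summing over these points,
\begin{equation}\label{jump}
\sum_{\rm minima}\frac{2\pi}{\sqrt{\det\nabla^2u}}\ -
\sum_{\rm maxima}\frac{2\pi}{\sqrt{\det\nabla^2u}}\ +
\int_{\partial\X\cap\{u=s\}}\frac{dx}{\partial_\nu u}\ =\ 0 .
\end{equation}

\pf The set $\{|u-s|<\delta\}$ has area $O(\delta)$. A nondegenerate
saddle, in the interior or on a wall, would contribute an area
$\gtrsim\delta\log(1/\delta)$. At a critical point with singular
Hessian we have $|u-s|\lesssim X_1^2+|X_2|^3$ in suitable Cartesian
coordinates, which would contribute an area $\gtrsim\delta^{5/6}$. So
the Hessian is definite, and this cannot happen on a wall, where
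$u_{xx}=0$. By the coarea formula, the left side of (\ref{jump}) is now
the jump of the density at $s$. \done

It follows that all critical values of a member of $\Z_0$ lie in $T$.
For $u\in\Z_+$, Lemma 1 shows that the interior critical points lie on
the sides, with the local maxima on the left and the local minima on
the right. The following values therefore lie in $T$:
\begin{itemize}
\item the values at interior local minima of $L$ and at interior local
maxima of $R$, since the Hessian is not definite there;
\item all critical values above $\max R$ or below $\min L$, since the
terms of (\ref{jump}) would otherwise have one sign.
\end{itemize}

For $u_*\in\Z_+$, call a point of a side {\em pinned} if it is a strict
local minimum of $L_*$, a strict local maximum of $R_*$, or a point
where $u_*$ attains a value $s_\pm$ different from its wall value. For
$u_*\in\Z_0$, call every interior local extremum of $u_*(y)$ pinned. By
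analyticity all these extrema are strict. If $u$ lies in the same class
and is close to $u_*$, its trace has an extremum of the same type
nearby. The value there belongs to the finite set $T$, so it equals the
value of $u_*$ at the pinned point. For two such members $u$ and
$\tilde u$, the difference $u-\tilde u$ is nonnegative at one of the
two extremum points and nonpositive at the other. We conclude:

\vspace{.1in}\noindent
(P) {\em If $u,\tilde u$ lie in the class of $u_*$ and are close enough
to it, then the trace of $u-\tilde u$ has a zero in any prescribed
neighborhood of each pinned point.}
\vspace{.1in}

The next lemma, a variant of Courant's nodal domain theorem, limits the
number of such zeros.

\head{Lemma 3.} Let $u\ne\tilde u$ be members of $\Z$ close enough to a
given $u_*\in\Z$, and put $d=u-\tilde u$.

\noindent (a) If they have the same $(\lambda,\gamma)$, then $d$ has at
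most three nodal domains in $\X$.

\noindent (b) If $r=\infty$ and they have the same $\lambda$, then $d$
cannot have three nodal domains inside a prescribed compact subset of
$\X$.

\pf Put $V=\lambda_*f''(u_*)$. For $\phi\in H^1_0(\X)$ put
$\|\phi\|_1^2=\int(|\nabla\phi|^2+r^{-2}\phi^2)$ and
$Q(\phi)=\|\phi\|_1^2-\int V\phi^2$. If $z=V\phi$ is orthogonal to $1$
and $\psi_*$, then (\ref{second}) says that $(z,Gz)\le(z,\phi)$, and so
\begin{equation}\label{Q}
\|\phi-Gz\|_1^2=\|\phi\|_1^2-2(z,\phi)+(z,Gz)\le Q(\phi).
\end{equation}

Suppose that (a) fails along a sequence of pairs tending to $u_*$. The
differences vanish on the walls and solve
$(-\Delta+r^{-2})d_n=V_nd_n$, with $V_n\to V$ uniformly. Restrict $d_n$
to four of its nodal domains and normalize in $L^2$. Each resulting
function satisfies $\|\phi\|_1^2=\int V_n\phi^2$. Along a subsequence
they converge, weakly in $H_0^1$ and strongly in $L^2$, to nonzero
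functions $\phi_1,\dots,\phi_4$ with $Q(\phi_j)\le0$ and
$\phi_j\phi_l=0$ for $j\ne l$. Hence $Q\le0$ on their span. Some
nonzero combination $\phi$ of the first three has $V\phi$ orthogonal to
$1$ and $\psi_*$. By (\ref{Q}), $\phi=G(V\phi)$, so $\phi$ is analytic.
But it vanishes on the set $\{\phi_4\ne0\}$ of positive measure, a
contradiction.

In case (b) the differences solve the same equation. The argument
applies to the three given domains, and now $\phi$ vanishes outside the
compact set. \done

We shall produce such pairs as follows. Let $h$ be a continuous real
function on a loop, with a maximum at $u_*$. Every neighborhood of
$u_*$ contains two distinct members of the loop with the same value of
$h$. We call them a {\em close pair for $h$}, and take them as close to
$u_*$ as needed. If $h$ is finite-to-one, their common value can be
chosen outside any finite set.

\head{4.2 Zonal flows.} We first apply these tools to shear flows.

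\head{Theorem 3.} If $b$ is zonal and real analytic on
$[-\ell_2/2,\ell_2/2]$, then every zonal member of $\Z$ is isolated in
$\Z$.

\pf Let $u_*\in\Z_0$. Exchanging signs if necessary, assume that
$s_+>-\gamma_*$. Then $|\{u_*>s_+-\delta\}|\gtrsim\delta^{1/2}$. A
nearby nonzonal member would have a translate $u\in\Z_+$ with
$s_+>-\gamma$. That function attains $s_+$ at finitely many points of
the left side, where $u_{xx}<0$. Hence
\[
|\{u>s_+-\delta\}|\lesssim\delta^{1/2}\,|\{L>s_+-\delta\}|
=o(\delta^{1/2}),
\]
contrary to equimeasurability. So $\Z_0$ is open and closed in $\Z$,
and it remains to show that it is finite. We make two observations.

(i) If a close pair in $\Z_0$ has the same multipliers, then $d(y)$ has
exactly two interior zeros, and all its zeros are simple. Indeed, $d$
solves a homogeneous second-order equation, and Lemma 3 allows at most
two interior zeros. There are at least two because $q-\tilde q$ has the
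sign of $d$ and is orthogonal to $1$ and $y$.

(ii) The number of interior extrema of $u$ is constant along a loop in
$\Z_0$ on which $\gamma$ is constant, or on which $u'$ never vanishes
at the walls. Indeed, the values at consecutive extrema are distinct
elements of $T$, and the first and last of them stay away from the wall
value. So extrema can neither merge nor reach a wall.

Suppose now that $\Z_0$ is infinite.

{\em Case 1: some level set of $\gamma$ in $\Z_0$ is infinite.} Take a
loop in that level set and a close pair for $\lambda$. By (i), (ii) and
(P), the members of the pair both have one interior extremum or both
have two.

If there are two, they lie on opposite sides of the level $-\gamma$.
Then $\{u>-\gamma\}$ and $\{\tilde u>-\gamma\}$ are intervals of equal
length that abut the same wall. Their common interior endpoint is a
third zero of $d$, contrary to (i).

If there is one, we may assume that it is a maximum. For
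$-\gamma<s<s_+$, the interval $\{u>s\}$ is the translate of
$\{\tilde u>s\}$ by a continuous amount $v(s)$. Equality of the
impulses gives
\[
\int_{-\gamma}^{s_+}v(s)\,|\{u>s\}|\,f''(s)\,ds=0 .
\]
So the two intervals coincide for some $s$. Then $d$ vanishes at both
endpoints, and also between them because the maxima are equal. This
again contradicts (i).

{\em Case 2: $\gamma$ is finite-to-one on $\Z_0$.} Take any loop in
$\Z_0$. All but finitely many of its members have $-\gamma\notin T$,
and for them Lemma 2 gives $u'(\ell_2/2)=u'(-\ell_2/2)\ne0$. By
continuity the two derivatives agree on the whole loop. Integration of
(\ref{pde}) then gives $\lambda\Gamma=r^{-2}\int_\X(u+\gamma)$.

If $r<\infty$, it follows that $\lambda$ determines $\gamma$. A close
pair for $\lambda$ thus has the same multipliers, and
$d'(\ell_2/2)=d'(-\ell_2/2)$. So $d$ has an odd number of interior
zeros, contrary to (i).

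If $r=\infty$, then $M=-\ell_1\ell_2\,\psi'(\ell_2/2)$. Hence
$\psi'(\pm\ell_2/2)$ is one nonzero number along the loop, and the
number of interior extrema is even and constant. If it were at least
four, (P) and a close pair for $\lambda$ would contradict Lemma 3(b).
So each member has a single maximum point $y_+$, which varies
continuously. The limit of $\delta^{-1/2}|\{u>s_+-\delta\}|$ determines
$u''(y_+)$, and therefore
\[
-u''(y_+)=\lambda\,[f'(s_+)-b(y_+)]
\]
is constant along the loop. By uniqueness for the ordinary differential
equation (\ref{pde}), the pair $(y_+,\lambda)$ determines $u$. If the
constant is nonzero, then $y_+$ determines $\lambda$, so $y_+$ is
injective on the loop. If it is zero, then $b(y_+)=f'(s_+)$. In that
case $b$ is not constant, since otherwise $u\equiv s_+$. So $y_+$ is
constant by analyticity, and $\lambda$ is injective on the loop. But no
continuous real function on a loop is injective. \done

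\head{4.3 Flat bottom.} When $b$ is constant we can treat the nonzonal
flows as well. We first express Lemma 3 in terms of the sides of $\D$.

\head{Lemma 4.} Let a close pair in $\Z_+$ have the same multipliers.
Then the traces of $d$ on the two sides have at most four zeros in all,
counted with multiplicity. No zero has multiplicity three or more, and
there cannot be two distinct zeros on each side.

\pf Near a zero of order $n$, the nodal set of a solution of
$\Delta d=Wd$, with $W$ smooth, consists of $n$ curves crossing at
equal angles, and the leading Taylor term is harmonic \cite{Cheng}.
This applies up to the walls, across which $d$ and its equation extend
analytically. Because $d$ is even, the leading term at a point
$(x_0,y_0)$ of a side is a multiple of
$\mbox{Re}\,[y-y_0+\ii(x-x_0)]^n$. So $n$ is the multiplicity of the
zero of the trace, and exactly $n$ nodal arcs enter $\D$ there.

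The nodal set in $\D$ is thus a finite graph whose interior vertices
have even degree. The number $e$ of its ends on $\partial\D$ is even.
By Euler's formula it cuts $\D$ into at least $1+e/2$ faces, and into
more if there is an interior crossing. By evenness, different faces lie
in different nodal domains in $\X$. Lemma 3 therefore gives $e\le4$.

If some zero has multiplicity at least three, then $e=4$, there are
three faces, and there is no crossing. One arc then begins and ends at
that zero. The face it encloses and the mirror image of that face are
separate nodal domains in $\X$. This makes four in all, which is
impossible.

If there are two distinct zeros on each side, they are simple and no
arc ends on a wall. Hence $d$ has one and the same sign near both
walls, and Hopf's lemma gives $\int_\X\Delta d\ne0$. But by
equimeasurability,
$\int_\X\Delta d=r^{-2}\int_\X d-\lambda\int_\X(q-\tilde q)=0$. \done

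\head{Theorem 4.} If $b$ is constant, then $\Z$ consists of the
$x$-translates of finitely many equilibria.

\pf By Theorem 3, $\Z_0$ is a finite set of isolated points. Hence
$\Z_+$ is open and closed in $\{q\in\Z:(q,\sin kx)=0\}$, and (A2)
applies to it. We must show that it is finite. Suppose that it is not.
Observe that
\[
\int_\X u\,(f'(u)-b)=2\lambda E-\gamma\Gamma .
\]
Since $b$ is constant, the left side depends only on the distribution
of $u$. So $\gamma$ determines $\lambda$ on $\Z$.

{\em Case 1: some level set of $\gamma$ in $\Z_+$ is infinite.} Take a
loop in it; both multipliers are constant there. Exchanging signs if
necessary, assume that $s_+>-\gamma$. The points where $u=s_+$ form a
finite subset of the left side. They are pinned, so this set depends
continuously on $u$. Let $y_+(u)$ be its lowest point, and take a close
pair for $y_+$, near $u_*$. Then $d(0,\cdot)$ has a zero of
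multiplicity at least two near $y_+(u_*)$.

The trace $R_*$ is not constant. Otherwise $\partial_yu_*$, which
solves the linearized equation, would have zero Cauchy data on the
right side, and $u_*$ would be constant. So either
$\max R_*>-\gamma$ or $\min R_*=s_-<-\gamma$, and in both cases the
right side has a pinned point. If $u_*$ attained $s_+$ at a second
point, that point and an intervening minimum of $L_*$ would also be
pinned. By (P) we would have five zeros, contrary to Lemma 4.

Thus $u_*$ attains $s_+$ only once. The same holds for all nearby
members, since two nearby maxima would enclose a minimum of $L$ with a
value in $T$ slightly below $s_+$. For these members the Hessian at the
maximum is diagonal, by evenness. Its trace is fixed by (\ref{pde}).
Its determinant is fixed by the distribution, because
\[
\lim_{\delta\to0}\delta^{-1}|\{u>s_+-\delta\}|
=\frac{2\pi}{\sqrt{\det\nabla^2u}}\ \in(0,\infty].
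\]
So $u_{yy}(0,y_+(u))$ takes at most two values, and by continuity it is
constant near $u_*$. The zero of $d(0,\cdot)$ at $y_+$ therefore has
multiplicity at least three, contrary to Lemma 4.

{\em Case 2: $\gamma$ is finite-to-one on $\Z_+$.} Take any loop in
$\Z_+$, and call a member {\em regular} if $-\gamma\notin T$. All but
finitely many members are regular. For a regular member,
$\partial_\nu u$ has no zero on the walls, by Lemma 2, and
\begin{equation}\label{between}
\min L<-\gamma<\max R .
\end{equation}
Indeed, if $L\ge-\gamma$, then $\partial_\nu u>0$ on both walls and $u$
has no strict local maximum at the level $-\gamma$. All terms of
(\ref{jump}) would then be positive. The second inequality follows by
exchanging signs.

Hence $s_1=\min L$ and $s_2=\max R$ lie in $T$ for regular members, and
by continuity they are constant on the loop. Since $R<L$ between the
walls, we have on the whole loop
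\[
s_-<s_1\le-\gamma\le s_2<s_+ .
\]
Every member is a limit of regular ones, so $\partial_\nu u$ does not
change sign on the lower wall. By Lemma 1 it does not vanish
identically there. Its integral over that wall therefore has one sign
along the loop, and after exchanging signs we may take it to be
positive.

Choose a regular close pair for $-\gamma$, near $u_*$. As $u_*$
maximizes $-\gamma$, (\ref{between}) gives $s_1<-\gamma_*$. So a
maximum point and a minimum point of $L_*$ are both pinned, and $d$ has
two distinct zeros on the left side. A minimum point $y_-$ of $R_*$ is
also pinned, which gives a zero on the right side near $y_-$.

On $[-\ell_2/2,y_-]$, both $R$ and $\tilde R$ start by increasing from
$-\gamma$ and end near $s_-$. They therefore attain their maxima over
this interval at interior points, which stay away from $y_-$. The two
maximum values lie in $T$ and are nearly equal, so they are equal.
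Hence $d$ vanishes in the closed interval between the two maximum
points. There are now two distinct zeros on each side, contrary to
Lemma 4. \done

\head{4.4 Generic topography.} As $E$ and $\Gamma$ vary, degenerate
equilibria may be unavoidable. A nonzero element of $\N(q)$, however,
must satisfy infinitely many further conditions. We exploit this by a
transversality argument of the type developed by Henry \cite{Henry}.

\head{Theorem 5.} For given $\X$, $r$ and $\rho$, there is a residual
set of $b\in Y$ for which $\N(q)=\{0\}$ at every equilibrium $q$, for
every admissible $(E,\Gamma)$ with $E>E_0$.

\pf The topographies that are constant on some disc form a meagre set,
which we discard. For the others, (\ref{mf}) shows that $u$ is not
constant on any disc. On the space of points
$(\omega,w,\lambda,\gamma,a_0,a_1)\in Y^2\times\R^4$, put
$u=\lambda G\omega-\gamma$ and
\begin{gather*}
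\Psi_1=f'(u)-\omega,\qquad
\Psi_2=w-\lambda G(f''(u)w)-a_0-a_1u,\\
g_P=\int_\X wP(u)\qquad(P\in C^\infty(\R)).
\end{gather*}
Since $G$ is compact on $Y$, $(\Psi_1,\Psi_2)$ is a smooth Fredholm map
of index $4$. Let $S$ be the set where $\lambda>0$, $w\ne0$, $u$ is
constant on no disc, $\Psi_2=0$, and all $g_P$ vanish. If
$0\ne z\in\N(q)$, then $\omega=q-b$ and $w=z/f''(u)$ give a point of
$S$ at which $\Psi_1=b$. So it suffices to show that $\Psi_1(S)$ is
meagre.

Fix a point of $S$. We claim that the restrictions of the differentials
$Dg_P$ to $\ker D\Psi_2$ span an infinite-dimensional space. Since
$u\in C^1$ and there is a point where $w\neq0$ and $\nabla u\ne0$,
there is a bounded open interval $J_0$ such that
\begin{equation}\label{coarea}
\|P'\|_{L^2(J_0)}\lesssim\|wP'(u)\|\qquad(P\in C_c^\infty(J_0)).
\end{equation}
Vary only $\omega$ and $w$, and write $v=\lambda G\dot\omega$. The
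equation $D\Psi_2=0$ becomes
\[
\dot w-\lambda G(f''(u)\dot w)=\lambda G(f'''(u)wv)+a_1v .
\]
By the Fredholm alternative, it has a solution with
$\|\dot w\|\lesssim\|v\|$ for all $v$ in a closed subspace
$X_0\subset L^2$ of finite codimension. The subspace $G(Y)\cap X_0$ is
dense in $X_0$, and for $v$ in it we have $\dot w\in Y$.

If the claim were false, $Dg_P$ would vanish on $\ker D\Psi_2$ for all
$P$ in a subspace of $C_c^\infty(J_0)$ of finite codimension. Imposing
finitely many more conditions, we may assume that $wP'(u)\in X_0$. For
such $P$ and all $v\in G(Y)\cap X_0$,
\[
|(wP'(u),v)|=|(\dot w,P(u))|\lesssim\|v\|\sup|P| .
\]
With (\ref{coarea}) this gives $\|P'\|_{L^2(J_0)}\lesssim\sup|P|$ on an
infinite-dimensional space. That contradicts the compactness of the
embedding $H_0^1(J_0)\subset C(\overline{J_0})$, and the claim follows.

Because $\partial_w\Psi_2$ is Fredholm, $D\Psi_2$ has a complemented
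kernel and a closed range of some finite codimension $n$. Let $\pi$ be
a projection onto that range. By the claim we can choose $n+5$ of the
functionals $g_P$ with independent differentials on $\ker D\Psi_2$.
Near the given point, the common zeros of these functionals and of
$\pi\Psi_2$ form a smooth submanifold that contains $S$ locally. On it
$\Psi_1$ is Fredholm of index $4+n-(n+5)=-1$, so every point is
critical. By Smale's theorem \cite{Smale}, the critical values of a
smooth Fredholm map between separable Banach manifolds form a meagre
set. Countably many such submanifolds cover $S$, and so $\Psi_1(S)$ is
meagre. \done

%==========================================================================
\section{Nonlinear stability}

\noindent
The argument in \cite{EHT} expands $I$ to second order in $L^2$. That
step needs care even at a nondegenerate state: if $\rho$ has compact
support, $I$ is infinite at points arbitrarily close to $\qbar$. We
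instead apply Theorem 2 to a rearrangement of $\qbar$ that follows the
solution, as in \cite{Burton}. The perturbed state need not have finite
entropy, and it need not satisfy any of the constraints.

\head{Theorem 6.} Let $b\in Y$, $0<r\le\infty$ and $(E,\Gamma)\in\A$,
let $\rho$ be as in Subsection 2.2, and let $\qbar$ be any element of
$\E$. There are $\theta\in(0,1]$ and $c<\infty$ such that every
solution with $\|q(0)-\qbar\|$ small enough satisfies
\begin{equation}\label{main}
\dist(q(t),\Orb)\ \le\ c\,\|q(0)-\qbar\|^\theta
\qquad\mbox{for all }t\ge0 .
\end{equation}
(a) If $b$ is constant, then $\Orb$ is the set of $x$-translates of
$\qbar$.

\noindent (b) If $b$ is zonal and real analytic on
$[-\ell_2/2,\ell_2/2]$, and $\qbar$ is zonal, then $\Orb=\{\qbar\}$.

\noindent (c) If $E\le E_0$ or $\N(\qbar)=\{0\}$, and in particular if
$\qbar$ is nondegenerate, then $\Orb=\{\qbar\}$ and one may take
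$\theta=1$.

\noindent (d) For a residual set of $b\in Y$, the conclusion of (c)
holds for all $(E,\Gamma)\in\A$ and all $\qbar\in\E$.

\pf Put $\epsilon=\|q(0)-\qbar\|$. Choose $j\in C^2(\R)$ equal to $i$
near the range of $\qbar$, with $j''$ between two positive constants.
With the multipliers of $\qbar$, define
\[
F(q)=\int_\X j(q)-\lambda H(q)+\gamma C(q).
\]
This functional is conserved. Its gradient is Lipschitz on $L^2$ and
vanishes at $\qbar$, so $|F(q(0))-F(\qbar)|\lesssim\epsilon^2$. If
$E\le E_0$, then $\lambda\le0$ and $F$ is uniformly convex. Hence
$\|q(t)-\qbar\|^2\lesssim F(q(t))-F(\qbar)\lesssim\epsilon^2$, which is
Arnold's argument. From now on let $E>E_0$.

Let $q^\downarrow$ denote the decreasing rearrangement of $q$ on
$(0,|\X|)$. By Ryff's theorem \cite{Ryff},
$q(t)=q(0)^\downarrow\circ\sigma$ for a measure-preserving map
$\sigma:\X\to(0,|\X|)$ that depends on $t$. Put
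$p=\qbar^\downarrow\circ\sigma$. This is a rearrangement of $\qbar$,
and since decreasing rearrangement contracts $L^2$ distances,
\[
\|p-q(t)\|=\|\qbar^\downarrow-q(0)^\downarrow\|\le\epsilon .
\]
Conservation of $H$ and $M$ now gives $E-H(p)\lesssim\epsilon$ and
$|M(p)-M(\qbar)|\lesssim\epsilon$.

Since $\Z$ has finitely many components, we can fix $\delta>0$ so that
(\ref{deficit}) holds within $2\delta$ of $\Orb$ and the other
components are more than $4\delta$ away. Let $\epsilon<\delta$. As long
as $\dist(q(t),\Orb)\le\delta$, Theorem 2 gives
\[
\dist(q(t),\Orb)\le\epsilon+\dist(p,\Z)\lesssim\epsilon^{1/N}.
\]
For small $\epsilon$ this bound is less than $\delta$, so by continuity
it holds for all $t$. This proves (\ref{main}). Parts (a) and (b)
follow from Theorems 4 and 3.

If $\N(\qbar)=\{0\}$, then $\Orb=\{\qbar\}$ and we may take $N=2$.
Because $p$ is a rearrangement of $\qbar$,
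\begin{align*}
\lambda\,[E-H(p)]&=F(p)-F(\qbar)\\
&=[F(p)-F(q(t))]+[F(q(0))-F(\qbar)]
\ \lesssim\ \epsilon\,\|p-\qbar\|+\epsilon^2 .
\end{align*}
Inserting this in (\ref{deficit}) gives
$\|p-\qbar\|^2\lesssim\epsilon\|p-\qbar\|+\epsilon^2$, and so
$\|q(t)-\qbar\|\lesssim\epsilon$. This proves (c), and (d) follows from
Theorem 5. \done

Part (c) contains Theorem 7 of \cite{EHT}. Since every canonical
equilibrium is a microcanonical one for its own energy and circulation,
the theorem also covers degenerate canonical equilibria whose
constraint values lie in $\A$.

Two matters remain open. Outside the cases (a)--(d), for instance for a
nonzonal flow over a nonconstant zonal topography, (\ref{main}) holds
but we have not identified $\Orb$. Also, the exponent supplied by (A1)
is not explicit.

%==========================================================================
\section{An explicit example}

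\noindent
{\bf 6.1 Flow over a sinusoidal topography.} We now show that the form
of (\ref{main}) cannot be simplified. Let $\rho$ be the standard
Gaussian, so that $I(q)=\frac12\|q\|^2$. Take $\ell_1=2$, $\ell_2=1$,
$r=\infty$, $\Lambda=2\pi^2$, and
\[
b=-\Lambda\sin2\pi y,\qquad \qbar=\Lambda\sin2\pi y .
\]
Then $\psibar=\sin2\pi y$, $C(\qbar)=0$ and $H(\qbar)=\Lambda$. The
pairs $(E,0)$ with $E>0$ are admissible. Since $\qbar=\Lambda\psibar$,
the increment of $I-\Lambda H$ from $\qbar$ to $\qbar+z$ is
$\frac12B(z)$, where
\[
B(z)=\|z\|^2-\Lambda\,(z,Gz).
\]
The operator $1-\Lambda G$ annihilates the space $\V$ spanned by
$\cos\pi x\cos\pi y$ and $\sin\pi x\cos\pi y$. All other nonzonal modes
of $-\Delta$ have eigenvalues at least $5\pi^2$. For zonal $z$ of mean
zero, Wirtinger's inequality applied to $(Gz)'$ gives
$(z,Gz)\le\|z\|^2/(4\pi^2)$. Hence
\begin{equation}\label{gap}
B(z)\ge\tfrac12\|z\|^2\qquad
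\mbox{for all $z$ orthogonal to $1$ and to $\V$.}
\end{equation}
It follows that for $\Gamma=0$ and $E\ge\Lambda$ the equilibria are the
states $\qbar+v$ with $v\in\V$ and $\|v\|^2=2\Lambda(E-\Lambda)$. None
of them is a canonical equilibrium, because $B(\cos\pi y)<0$.

For $E>\Lambda$ the equilibria form a circle of translates. For every
real $c$, the function
\[
q=\qbar+v(x-ct,y)-c\,\Lambda\,
\frac{\sin(\sqrt\Lambda\,y)}{2\sin(\sqrt\Lambda/2)}
\]
satisfies $q=\Lambda(\psi-cy)$, and so it solves (\ref{qg}); compare
\cite{Wang}. For small $c\ne0$ it starts near one equilibrium and
drifts around the whole circle. The same calculation applies with
$b=\qbar=0$, so the translations in Theorem 6(a) are necessary.

\head{6.2 The optimal exponent.} At $E=\Lambda$ the circle shrinks to
the zonal flow $\qbar$, which is then the only equilibrium. It is
stable, but the linear estimate of \cite{EHT} is false for it.

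\head{Theorem 7.} For small $\epsilon>0$, every solution with
$\|q(0)-\qbar\|=\epsilon$ satisfies
$\sup_t\|q(t)-\qbar\|\lesssim\epsilon^{4/5}$, and some smooth solution
with $\|q(0)-\qbar\|=\epsilon$ satisfies
$\sup_t\|q(t)-\qbar\|\gtrsim\epsilon^{4/5}$.

\pf Write $z=q(t)-\qbar=v+z_0+z_1$, where $v\in\V$, $z_0$ is constant,
and $z_1$ is orthogonal to $1$ and $\V$. Both $z_0=O(\epsilon)$ and
$B(z)=B(z_0+z_1)\le\epsilon^2$ are conserved. By (\ref{gap}),
$\|z_1\|^2\lesssim\epsilon\|z_1\|+\epsilon^2$, and so
\begin{equation}\label{offV}
\|z-v\|\lesssim\epsilon .
\end{equation}

For the upper bound, write $v=\alpha\cos\pi(x-x_0)\cos\pi y$ with
$\alpha\ge0$. Since $\qbar\le\Lambda$, the conserved quantity
$\|(q-\Lambda)_+\|$ is at most $\epsilon$. By (\ref{offV}),
$\|(\qbar+v-\Lambda)_+\|\lesssim\epsilon$. For a small constant $c_0$,
we have $\qbar+v-\Lambda\gtrsim\alpha$ on the rectangle
$|x-x_0|\le\frac14$, $|y-\frac14|\le c_0\min(1,\alpha^{1/2})$. Hence
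$\alpha\min(1,\alpha^{1/4})\lesssim\epsilon$, which gives
$\alpha\lesssim\epsilon^{4/5}$.

For the lower bound we concentrate the perturbation near the lines
$y=\pm\frac14$, where the velocity $U=2\pi\cos2\pi y$ has simple zeros.
Put $h=\epsilon^{2/5}$ and
\[
\varphi=\frac{e^{-\ii\pi x}\cos\pi y}{U(y)-\ii h},\qquad
z(0)=\epsilon\,\frac{\mbox{Re}\,\varphi}{\|\mbox{Re}\,\varphi\|},\qquad
A(t)=\int_\X z(t)\,\varphi .
\]
The data are smooth, so the solution is smooth for all time. Direct
integration gives
\[
\|\mbox{Re}\,\varphi\|\gtrsim h^{-1/2},\qquad
\|\nabla\varphi\|\lesssim h^{-3/2},\qquad
\|\nabla\varphi\|_{L^4}\lesssim h^{-7/4}.
\]
In particular $|A(0)|\gtrsim\epsilon h^{-1/2}=h^2$. We also have
$|\int\varphi\,Gz|\lesssim\|Gz\|_{C^{1/2}}\lesssim\|z\|$ uniformly in
$h$. To see this, use $U$ as the variable near each of its zeros, and
note that $\int_{-1}^1dU/(U-\ii h)$ is bounded.

Let $\zeta=q-\Lambda\psi=(1-\Lambda G)z$. This function is orthogonal
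to $\V$, and $\|\zeta\|\lesssim\epsilon$ by (\ref{offV}). With
$\nabla^\perp=(\partial_y,-\partial_x)$, equation (\ref{qg}) reads
$q_t=-\nabla^\perp\psi\cdot\nabla\zeta$. Therefore
\[
A'=\int_\X\zeta\,U\varphi_x
+\int_\X\zeta\,\nabla^\perp Gv\cdot\nabla\varphi
+\int_\X\zeta\,\nabla^\perp G(z-v)\cdot\nabla\varphi .
\]
Since $U\varphi_x=\pi h\varphi-\ii\pi e^{-\ii\pi x}\cos\pi y$, the
first integral equals $\pi hA-\pi h\Lambda\int\varphi\,Gz$. Put
$\beta=\sup_t\|z(t)\|$, which is finite. The second integral is
$O(\epsilon\beta h^{-3/2})$, because $\V$ is finite-dimensional. The
third is $O(\epsilon^2h^{-7/4})$, because $\nabla G$ maps $L^2$
boundedly into $L^4$. As $\epsilon=h^{5/2}$, we obtain
\[
|A'-\pi hA|\ \lesssim\ h\,(\beta+h^{9/4}).
\]
The function $A$ is bounded in $t$. Multiplying by $e^{-\pi ht}$ and
integrating over $t>0$ therefore gives
$h^2\lesssim|A(0)|\lesssim\beta+h^{9/4}$. For small $h$ it follows that
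$\beta\gtrsim h^2=\epsilon^{4/5}$. \done

%==========================================================================
\end{document}
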